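# Hilbert series of matroids without commutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornasiero and Kaplan proved that ranks grow eventually polynomially under a commuting triangular system of maps on a finitary matroid. We replace the commutative monoid $\mathbb N^m$ by an arbitrary finitely generated graded cancellative monoid $S$, and determine exactly when their theorem survives: all rank generating functions are rational if and only if $S$ satisfies Dickson's lemma. The relations of $S$ need only hold up to closure and modulo lower terms, and the matroid may be a polymatroid. The main step is to show that Dickson's lemma alone forces $S$ to have polynomial growth. We also answer the question of Fornasiero and Kaplan on dimension polynomials for $\mathcal D$-fields.

## 1. Introduction

### 1.1 Known results

A tuple $(\phi_1,\dots,\phi_d)$ of maps on a finitary matroid $(X,\mathrm{cl})$ is *triangular* if $x\in\mathrm{cl}(D)$ implies $\phi_jx\in \mathrm{cl}(\phi_1D\cup\dots\cup\phi_jD)$ for every $j$. A single triangular map is an *endomorphism*.

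**Theorem (Fornasiero–Kaplan [FK, Theorem A]).** Let $\Phi_1,\dots,\Phi_k$ be triangular tuples of lengths $d_1,\dots,d_k$, all of whose maps commute. For $n\in\mathbb N^k$, let $\Phi^{(n)}$ be the set of products with $n_i$ factors from $\Phi_i$. Let $A,B\subseteq X$ with $A$ finite. For $\min_i n_i$ large, $\mathrm{rk}(\Phi^{(n)}A\mid\Phi^{(n)}B)$ is a polynomial in $n$ of degree less than $d_i$ in $n_i$.

This contains the theorems of Hilbert, Kolchin and Khovanskii. It is the most general result for matroids that I know, and recent work such as [FKM] still uses it in this form. The authors remark that it "seems limited to the context of $\mathbb N^m$" [FK, §3.2]. They also ask whether its conclusion holds for all $\mathcal D$-fields with commuting operators [FK, §6.3].

For noncommutative monoids, the closest results concern semigroup algebras.

- Jespers and Okniński [JO] characterized the submonoids of polycyclic-by-finite groups whose algebras are noetherian.
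- Gateva-Ivanova, Jespers and Okniński [GJO, Theorem 3.1] proved that a right noetherian monoid algebra with homogeneous relations satisfies a polynomial identity, *provided that it has polynomial growth*.
- Lorenz [L] proved rationality of Hilbert series over graded noetherian algebras with a polynomial identity.

Each of these assumes in advance an ambient group, a growth bound or an identity. Our theorem assumes none of them.

### 1.2 Setting

A *polymatroid* on a set $X$ is a monotone submodular function $\rho$ from the finite subsets of $X$ to $\mathbb N$, with $\rho(\emptyset)=0$. The rank function of a finitary matroid is an example. For finite $C$ and arbitrary $D$, put
$$\rho(C\mid D)=\min\{\rho(C\cup D_0)-\rho(D_0): D_0\subseteq D\text{ finite}\}.$$
The minimum is attained for all sufficiently large $D_0$. This quantity decreases as $D$ grows, and it satisfies the chain rule
$$\rho(C\cup C'\mid D)=\rho(C\mid D)+\rho(C'\mid C\cup D).$$

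Let $W$ be the free monoid on a finite nonempty alphabet $\Phi$. Give each letter a *degree* in $\mathbb N^k\setminus\{0\}$ and a *weight* in $\mathbb R$, and extend both additively to words. Let $W_n$ be the finite set of words of degree $n$. Let $L(w)$ be the set of words with the same degree as $w$ and strictly smaller weight.

Let $\mathcal R$ be any set of relations $u=v$ between words of equal degree and equal weight, and put
$$S=\langle\Phi\mid\mathcal R\rangle .$$
We write $S_n$ for the elements of degree $n$.

**Definition.** An *$S$-system* is a polymatroid $(X,\rho)$ with a map $X\to X$ for each letter, such that the following hold. Words act by composition.

- **(T)** For every letter $\phi$, finite $C\subseteq X$ and $D\subseteq X$,
$$\rho\big(\phi C\mid \phi D\cup L(\phi)(C\cup D)\big)\le\rho(C\mid D).$$
- **(R)** For every relation $u=v$ in $\mathcal R$ and every $x\in X$,
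$$\rho\big(ux\mid \{vx\}\cup L(u)x\big)=\rho\big(vx\mid \{ux\}\cup L(u)x\big)=0 .$$

For a matroid, (T) follows from
$$x\in\mathrm{cl}(D)\ \Longrightarrow\ \phi x\in\mathrm{cl}\big(\phi D\cup L(\phi)(D\cup\{x\})\big).\tag{1}$$
Indeed, let $C_0$ be a basis of $C$ over $D$. Then (1) puts $\phi C$ in the closure of $\phi C_0\cup\phi D\cup L(\phi)(C\cup D)$, and $|\phi C_0|\le\rho(C\mid D)$.

So every action of $S$ by matroid endomorphisms is an $S$-system. The systems of [FK] are $\mathbb N^m$-systems: give the $j$th map of $\Phi_i$ weight $j$, and take the $i$th unit vector as its degree.

For $A,B\subseteq X$ with $A$ finite, put
$$h(n)=\rho(W_nA\mid W_nB),\qquad H_{A|B}=\sum_{n\in\mathbb N^k}h(n)\,Y^n .$$
A series is *rational* if it is a quotient of polynomials over $\mathbb Q$.

Order $S$ by $s\le t\iff t\in Ss$. We call $S$ *Dickson* if this order has no infinite antichain. Dickson's lemma says that $\mathbb N^m$ is Dickson.

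### 1.3 Results

**Theorem 1.** Suppose that $S$ is cancellative. The following are equivalent.

- **(a)** $S$ is Dickson.
- **(b)** There are commuting elements $z_1,\dots,z_l\in S\setminus\{1\}$ and a finite set $F\subseteq S$ with $S=\langle z_1,\dots,z_l\rangle F$.
- **(c)** $H_{A|B}$ is rational for every $S$-system, every finite $A$ and every $B$.
- **(d)** $H_{\{a\}|\emptyset}$ is rational for every action of $S$ by endomorphisms of a finitary matroid and every point $a$.

When these hold, $H_{A|B}\cdot\prod_j(1-Y^{\deg z_j})$ is always a polynomial. When they fail, continuum many different series occur in (d).

The implications (b)⇒(c)⇒(d)⇒(a) hold without cancellativity.

**Corollary 2.** Consider any $S$-system.

1. Let $S=\mathbb N^m$ be the free commutative monoid on $\Phi$, where the degrees are unit vectors and $d_i$ letters have the $i$th one. For $\min_i n_i$ large, $h(n)$ is a polynomial of degree less than $d_i$ in $n_i$.
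2. Let $k=1$, and let $S$ be cancellative and Dickson. Then $h$ is eventually a quasi-polynomial, with a period depending only on $S$. If all letters have degree one, then $h(t)/|S_t|$ converges to a rational number.

Part 1 already contains the Fornasiero–Kaplan theorem with its exact conclusion. Quasi-polynomials are unavoidable in part 2. Moreover, (a)⇒(d) is false without cancellativity. Both facts are shown in Section 6.

The extension to polymatroids answers the question in [FK, §6.3], where the "pyramidal" case is proved.

**Theorem 3.** Let $k_0\subseteq K_0\subseteq K$ be fields of characteristic zero. For $1\le i\le k$, let $\mathcal D_i$ be a commutative $k_0$-algebra of finite dimension $d_i\geq1$. Let $\Phi_i$ be the coordinate maps, in some basis of $\mathcal D_i$, of a $k_0$-algebra homomorphism $K\to\mathcal D_i\otimes_{k_0}K$. Suppose that all these maps commute and preserve $K_0$.

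Let $A,B\subseteq K$ with $A$ finite. For $\min_i n_i$ large, the transcendence degree of $K_0(\Phi^{(n)}(A\cup B))$ over $K_0(\Phi^{(n)}B)$ is a polynomial of degree less than $d_i$ in $n_i$.

This covers all $\mathcal D$-fields of Moosa and Scanlon [MS] with commuting operators.

The main new idea is the recurrence property of Section 2. The only deep external input is Grigorchuk's semigroup version of Gromov's theorem, stated in Section 3.

## 2. Dickson monoids have polynomial growth

In Sections 2 and 3, $S$ is cancellative and Dickson.

Let $|s|$ be the sum of the coordinates of $\deg s$. Then $|s|\ge1$ for $s\ne1$, and only finitely many elements have a given value of $|s|$. So every element has finitely many predecessors. Every subset of $S$ has finitely many minimal elements, and each of its members lies above one of them.

**Lemma 4.** Let $T\subseteq S$ be a submonoid such that $t\in T$ and $st\in T$ imply $s\in T$. Then $T$ is finitely generated.

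*Proof.* Every $t\in T\setminus\{1\}$ equals $st_0$ for a minimal element $t_0$ of $T\setminus\{1\}$. Then $s\in T$ and $|s|<|t|$. By induction, these finitely many minimal elements generate $T$. ∎

A *down-set* is a downward closed subset of $S$. Down-sets satisfy the descending chain condition, since the complement of the intersection of a chain has finitely many minimal elements. So every down-set has an ordinal *height*
$$o(D)=\sup\{o(E)+1: E\subsetneq D\text{ a down-set}\}.$$

A down-set is *directed* if it is nonempty and any two of its elements have an upper bound in it. A subset $Z\subseteq D$ is *cofinal* if every element of $D$ lies below an element of $Z$. If a cofinal subset of a directed set is split into finitely many parts, one of the parts is cofinal.

For a down-set $D$ and $b\in S$, put
$$D/b=\{s\in S: sb\in D\}.$$
This is a down-set, and $(D/b)/c=D/(cb)$. It is nonempty exactly when $b\in D$, and in that case we call it a *quotient* of $D$. Note that $D\setminus Sb$ is a down-set, and that it contains every down-set $E\subseteq D$ with $b\notin E$.

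Call a directed down-set $D$ *recurrent* if $b\mapsto D/b$ is constant on some cofinal subset of $D$.

**Lemma 5.** Let $D$ be a down-set and $b\in D$.

1. $o(D\setminus Sb)<o(D)$ and $o(D/b)\le o(D)$.
2. If $D$ is directed, then so is $D/b$. In that case, $D$ is recurrent if and only if $D/b$ is.

*Proof.* The first inequality holds because $D\setminus Sb\subsetneq D$.

By right cancellation, $s\mapsto sb$ is an order isomorphism from $D/b$ onto $D\cap Sb$. Hence $E\mapsto(D\setminus Sb)\cup Eb$ is a strictly increasing map from the down-sets inside $D/b$ to those inside $D$. This gives the second inequality.

Suppose $D$ is directed. Then $D\cap Sb$ is directed and cofinal in $D$. Also, every cofinal subset of $D$ meets $D\cap Sb$ in a cofinal subset. Part 2 now follows from the isomorphism and the identity $(D/b)/c=D/(cb)$. ∎

**Proposition 6.** Every directed down-set is recurrent.

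*Proof.* Let $\mathcal E$ be the family of directed down-sets that are not recurrent, and suppose $\mathcal E\neq\emptyset$. By Lemma 5, $\mathcal E$ is closed under quotients.

Call a finite family of down-sets a *trap* if every $E\in\mathcal E$ has a quotient contained in a member of the family. The family $\{S\}$ is a trap, and every trap is nonempty. Choose a trap $\mathcal F$ whose largest height $\alpha$ is least. Subject to that, choose it with as few members of height $\alpha$ as possible. Fix $D\in\mathcal F$ of height $\alpha$.

Say that a finite family $\mathcal G$ of down-sets *replaces* $D$ if every $E\in\mathcal E$ with $E\subseteq D$ has a quotient contained in a member of $\mathcal G$. In that case $(\mathcal F\setminus\{D\})\cup\mathcal G$ is a trap. By the choice of $\mathcal F$:

> (∗) No finite family of down-sets of height less than $\alpha$ replaces $D$.

*Step 1: $D$ is directed.* It is nonempty, since otherwise the empty family replaces it. Suppose $b,c\in D$ have no upper bound in $D$. Then every directed $E\subseteq D$ omits $b$ or $c$. So $\{D\setminus Sb,\ D\setminus Sc\}$ replaces $D$, contrary to (∗).

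*Step 2: every quotient of $D$ has height $\alpha$.* Let $b\in D$, and let $E\subseteq D$ be a down-set. Either $E\subseteq D\setminus Sb$, or $b\in E$ and $E/b\subseteq D/b$. So $\{D\setminus Sb,\ D/b\}$ replaces $D$. By (∗) and Lemma 5, $o(D/b)=\alpha$.

*Step 3: $D$ is recurrent.* Otherwise $D/c\in\mathcal E$ for every $c\in D$. Applying the trap property to $D/c$ gives $b\in D$ with $b\ge c$ such that $D/b$ lies in a member of $\mathcal F$. That member has height at most $\alpha$, so by Step 2 it equals $D/b$.

Thus $b\mapsto D/b$ takes values in the finite family $\mathcal F$ on a cofinal set. It is therefore constant on a cofinal set, a contradiction.

*Step 4: a contradiction to (∗).* By Step 3, there is $b_0\in D$ such that $D'=D/b_0$ equals $D/b$ for a cofinal set of $b\in D$. Put
$$T=\{z\in S: D'/z=D'\}.$$
This is a submonoid contained in $D'$. It is cofinal in $D'$: given $s\in D'$, choose $b=zb_0\ge sb_0$ with $D/b=D'$; then $z\in T$ and $z\ge s$.

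If $t$ and $st$ lie in $T$, then $D'/s=(D'/t)/s=D'/(st)=D'$. So by Lemma 4, $T$ has finitely many generators $t_1,\dots,t_p$. All members of
$$\mathcal G=\{D\setminus Sb_0,\ D'\setminus St_1,\ \dots,\ D'\setminus St_p\}$$
have height less than $\alpha$. We show that $\mathcal G$ replaces $D$.

Suppose $E\in\mathcal E$ lies in $D$ and has no quotient contained in a member of $\mathcal G$. Then $b_0\in E$. Put $E'=E/b_0$, so that $1\in E'\subseteq D'$.

Let $t\in T\cap E'$. The quotient $E'/t$ lies in $D'/t=D'$, but it does not lie in any $D'\setminus St_j$. Hence $t_j\in E'/t$, that is, $t_jt\in E'$, for every $j$.

By induction, $T\subseteq E'$. Since $T$ is cofinal in $D'$, we get $E'=D'$. But $D'$ is recurrent and $E'\in\mathcal E$, which is impossible. So $\mathcal G$ replaces $D$, contrary to (∗). ∎

**Proposition 7.** $S$ has polynomial growth.

*Proof.* For a down-set $D$, let $\gamma_D(t)$ count the elements $s\in D$ with $|s|\le t$. We show by induction on $o(D)$ that $\gamma_D$ is polynomially bounded.

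This is clear if $D$ is finite. If $b,c\in D$ have no upper bound in $D$, then $D=(D\setminus Sb)\cup(D\setminus Sc)$, and the induction hypothesis applies.

So let $D$ be infinite and directed. Its cofinal subsets are infinite. By Proposition 6 and the Dickson property, there are $b<zb$ in $D$ with $D/b=D/(zb)$. Put $D'=D/b$. Then $z\ne1$, $z\in D'$ and $D'/z=D'$. Hence $D'\cap Sz=D'z$, and
$$\gamma_{D'}(t)=\gamma_{D'\setminus Sz}(t)+\gamma_{D'}(t-|z|).$$
Iterating this, and using $D=(D\setminus Sb)\cup D'b$, gives
$$\gamma_D(t)\le\gamma_{D\setminus Sb}(t)+(t+1)\,\gamma_{D'\setminus Sz}(t).$$
Both down-sets on the right have height less than $o(D)$, by Lemma 5. This completes the induction.

Finally take $D=S$, and note that $|s|$ is at most a constant times the word length of $s$. ∎

A monoid with a left noetherian algebra has the ascending chain condition on left ideals. Passing to opposite monoids, Proposition 7 therefore shows that the growth hypothesis in [GJO, Theorem 3.1] is automatic for cancellative monoids.

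## 3. Proof that (a) implies (b)

We use the following extension of Gromov's theorem.

**Theorem (Grigorchuk [G]).** A finitely generated cancellative semigroup of polynomial growth has a virtually nilpotent group of fractions.

By Proposition 7, $S$ has a finitely generated, virtually nilpotent group of fractions $G=S^{-1}S$. From this point the conclusion can also be drawn from [JO]; we give a direct proof.

The map $|\cdot|$ extends to a homomorphism $G\to\mathbb Z$. Choose a torsion-free nilpotent normal subgroup $N$ of finite index $e$ in $G$, and put $T=S\cap N$. By Lemma 4, $T$ is finitely generated.

Let $F$ consist of the minimal elements of the sets $S\cap Ng$, as $Ng$ ranges over the cosets. Then $F$ is finite. Every $s\in S$ equals $uf$ with $u\in S$ and with $f\in F$ in the same coset as $s$. This forces $u\in T$. So $S=TF$, and it remains to show that $N$ is abelian.

We need two facts. First, $T$ generates $N$ as a group: if $s^{-1}t\in N$ with $s,t\in S$, then $s^e$ and $s^{e-1}t$ lie in $T$. Second,
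$$\text{for all }x,y\in T\text{ there is }q\ge1\text{ with }yx^qy^{-1}\in T.\tag{2}$$
Indeed, the Dickson property gives $i<j$ and $u\in S$ with $yx^j=uyx^i$. Then $u=yx^{j-i}y^{-1}$ lies in $S\cap N$.

Suppose $N$ is not abelian. Let $N=N_1\supseteq N_2\supseteq\cdots$ be its lower central series, and let $\bar N$ be the quotient of $N/N_3$ by its torsion subgroup.

Then $\bar N$ is not abelian. For otherwise $N_2/N_3$ is finite. Each later factor $N_i/N_{i+1}$ is a quotient of $(N_{i-1}/N_i)\otimes(N/N_2)$, so it is finite too. Hence $N_2$ is finite, and therefore trivial, a contradiction.

The homomorphism $|\cdot|$ descends to $\bar N$. The image $\bar T$ of $T$ is generated by elements $g_1,\dots,g_p$ with $|g_i|>0$. Let $v(g)$ be the image of $g\in\bar N$ in $V=\bar N^{\rm ab}\otimes\mathbb R$.

Since $\bar N$ is torsion-free of class two, commutators induce a nonzero alternating bilinear map $\beta:V\times V\to[\bar N,\bar N]\otimes\mathbb R$. Two elements $g,g'$ commute exactly when $\beta(v(g),v(g'))=0$.

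Let $P$ be the convex hull of the points $v(g_i)/|g_i|$. Its vertices span $V$. So there are generators $x,y\in\{g_1,\dots,g_p\}$ such that $v(x)/|x|$ is a vertex of $P$ and $c=yxy^{-1}x^{-1}\ne1$. Put
$$J=\{g_i: v(g_i)/|g_i|=v(x)/|x|\}.$$
The elements of $J$ commute, and $c$ is central. So $J\cup\{c\}$ generates a free abelian group of finite rank. Choose a homomorphism $\lambda$ from this group to $\mathbb Z$ with $\lambda(c)>0$, and put $\mu=\max_{g\in J}\lambda(g)/|g|$.

Let $n\ge1$. Applying (2) to lifts of $x$ and $y^n$ gives $q\geq1$ with
$$t=y^nx^qy^{-n}=c^{nq}x^q\in\bar T .$$
Write $t$ as a product of generators. The point $v(t)/|t|$ is a convex combination, with positive coefficients, of the points $v(g_i)/|g_i|$ for the generators used. It also equals the vertex $v(x)/|x|$. So only generators in $J$ occur, and $\lambda(t)\le\mu|t|$.

Dividing by $q$ gives
$$n\lambda(c)+\lambda(x)\le\mu|x|.$$
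This is false for large $n$. Hence $N$ is abelian, which proves (b). ∎

## 4. Ranks

Sections 4.1 and 4.2 assume nothing about $S$ beyond Section 1.2 and the stated hypothesis.

### 4.1 Proof that (b) implies (c)

We first pass to an associated graded object, as one does for filtered modules. We then use the decreasing-function method of [FK], which builds on arguments of Kolchin and of Nathanson and Ruzsa [NR].

Fix an $S$-system and sets $A,B$. The *type* of a word is the pair consisting of its degree and weight. Let $W_\tau$ be the set of words of type $\tau$. For any $w\in W_\tau$, put
$$\Lambda_\tau=L(w)A\cup W_{\deg w}B .$$
For $C,D\subseteq W_\tau\times A$, write $\bar C=\{wa:(w,a)\in C\}$ and define
$$r(C\mid D)=\rho(\bar C\mid\bar D\cup\Lambda_\tau).$$
This is the relative rank of the polymatroid $r(C)=r(C\mid\emptyset)$ on the finite set $W_\tau\times A$. The chain rule, applied in order of increasing weight, gives
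$$h(n)=\sum_{\tau\text{ of degree }n}r(W_\tau\times A).\tag{3}$$

Words act on pairs by $p(w,a)=(pw,a)$.

**Lemma 8.**

1. For every word $p$ and all $C,D\subseteq W_\tau\times A$, we have $r(pC\mid pD)\le r(C\mid D)$.
2. $r(C\mid D)$ depends only on the images of $C$ and $D$ in $S\times A$.

*Proof.* For part 1, we may assume that $p$ is a letter $\phi$. Let $\tau'$ be the type of the words in $\phi W_\tau$. Since degree and weight are additive,
$$\phi\Lambda_\tau\ \cup\ L(\phi)(\bar C\cup\bar D\cup\Lambda_\tau)\ \subseteq\ \Lambda_{\tau'} .$$
Now apply (T) to the sets $\bar C$ and $\bar D\cup\Lambda_\tau$.

For part 2, call two pairs of the same type *parallel* if each has $r$-rank zero over the other. This is an equivalence relation. Replacing elements by parallel ones does not change any rank.

Let $u=v$ be a relation in $\mathcal R$, and let $p,w$ be words. Every word in $L(u)w$ belongs to $L(uw)$. So (R), applied to $x=wa$, shows that $(uw,a)$ and $(vw,a)$ are parallel. By part 1, so are $(puw,a)$ and $(pvw,a)$. Any two words representing the same element of $S$ are joined by a chain of such substitutions. ∎

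From now on, regard $r$ as defined on subsets of $S\times A$ of a single type.

Assume (b). Put $E=F\times A$ and order it arbitrarily. For $i\in\mathbb N^l$ and $e=(f,a)\in E$, write
$$z^ie=(z_1^{i_1}\cdots z_l^{i_l}f,\ a).$$
These elements exhaust $S\times A$, possibly with repetitions. Only finitely many indices $(i,e)$ give any one type.

Order $\mathbb N^l\times E$ lexicographically, and define
$$g_e(i)=r\big(z^ie\ \big|\ \{z^{i'}e' : (i',e')<(i,e),\ z^{i'}e'\text{ has the same type as }z^ie\}\big).$$
By (3) and the chain rule,
$$H_{A|B}=\sum_{e=(f,a)\in E}Y^{\deg f}\sum_{i\in\mathbb N^l}g_e(i)\prod_j\big(Y^{\deg z_j}\big)^{i_j}.\tag{4}$$

The $z_j$ commute, and the lexicographic order is invariant under translation. So multiplication by $z_j$ sends the conditioning set for $(i,e)$ into the one for the index obtained by increasing $i_j$ by one. By Lemma 8, each $g_e:\mathbb N^l\to\mathbb N$ is weakly decreasing in every coordinate.

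Each set $\{i:g_e(i)\le c\}$ is upward closed, so it has finitely many minimal elements. Only finitely many different such sets occur. Let $M$ bound all coordinates of their minimal elements. Then $g_e(i)$ is unchanged when each $i_j$ is replaced by $\min(i_j,M)$. Therefore
$$\sum_{i\in\mathbb N^l} g_e(i)Z^i=\sum_{i\in\{0,\dots,M\}^l}g_e(i)\,Z^i\prod_{j:\ i_j=M}\frac1{1-Z_j}.$$
Substituting into (4) shows that $H_{A|B}\prod_j(1-Y^{\deg z_j})$ is a polynomial. ∎

### 4.2 The remaining implications

Statement (d) is a special case of (c).

Suppose (a) fails. Choose an infinite antichain $a_1,a_2,\dots$ whose members have distinct degrees. For a set $P$ of positive integers, put
$$J_P=\{a_i:i\in P\}\ \cup\ \bigcup_{i\geq1}(S\setminus\{1\})a_i .$$
This is a left ideal, and it contains $a_i$ exactly when $i\in P$.

Define a finitary matroid on $X=S$ by $\mathrm{cl}(C)=C\cup J_P$. Then $S$ acts by endomorphisms through left multiplication. For $A=\{1\}$ and $B=\emptyset$, we have $h(n)=|S_n\setminus J_P|$. This function determines $P$.

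So continuum many series occur. Only countably many series are rational, so (d) fails. This completes the proof of Theorem 1. ∎

### 4.3 Proof of Corollary 2

For part 1, take the letters as the $z_j$, and take $F=\{1\}$. The denominator is $\prod_i(1-Y_i)^{d_i}$. The claim follows from the expansion
$$(1-Y)^{-d}=\sum_t\binom{t+d-1}{d-1}Y^t .$$

For part 2, the denominator in Theorem 1 shows that $h$ is eventually a quasi-polynomial of period $\mathrm{lcm}_j(\deg z_j)$.

Now suppose all letters have degree one. Letting $S$ act on itself with the trivial closure shows that $|S_t|$ is eventually a quasi-polynomial. It is positive and nondecreasing, because a letter $\phi$ injects $S_t$ into $S_{t+1}$. Hence $|S_t|\sim ct^e$ for some $e\in\mathbb N$ and some rational $c>0$.

Lemma 8 gives $r(\{s\}\times A)\le\rho(A)$ for all $s$, so $h(t)\le\rho(A)|S_t|$. Next, split $S_{t+1}$ into $\phi S_t$ and its complement. Then (3) and Lemma 8 give
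$$h(t+1)\le h(t)+\rho(A)\big(|S_{t+1}|-|S_t|\big).$$
So the coefficient of $t^e$ in $h$ is both periodic and nonincreasing in $t$. It is therefore a rational constant. ∎

## 5. Proof of Theorem 3

The given operators need not be triangular. We triangularize them after extending scalars. This may split $K$ into several fields, which the operators move among one another. We therefore add up the matroids of suitable factors to obtain a polymatroid.

**Differentials.** Let $\Omega=\Omega_{K/K_0}$ be the module of Kähler differentials. In characteristic zero, the transcendence degree of $K_0(C)$ over $K_0$ is the dimension of the span of $\mathrm dC$. The use of differentials for dimension polynomials goes back to Johnson [J].

Fix one of the homomorphisms $e:K\to\mathcal D\otimes K$, and regard $\mathcal D\otimes\Omega$ as a $K$-module through $e$. Then $x\mapsto(1\otimes\mathrm d)e(x)$ is a derivation vanishing on $K_0$. So there is a $k_0$-linear map $\hat e:\Omega\to\mathcal D\otimes\Omega$ with
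$$\hat e(\mathrm dx)=(1\otimes\mathrm d)e(x),\qquad \hat e(x\omega)=e(x)\hat e(\omega).$$

**Triangularization.** Choose a finite extension $k_1/k_0$ such that every residue field of every $k_1\otimes\mathcal D_i$ is $k_1$. Put
$$R=k_1\otimes_{k_0}K,\qquad M=k_1\otimes_{k_0}\Omega,$$
and extend all maps $k_1$-linearly. The ring $R$ is a finite product of fields.

A composition series of $k_1\otimes\mathcal D$ gives a basis $\varepsilon_1,\dots,\varepsilon_d$ such that each $I_j=\mathrm{span}(\varepsilon_j,\dots,\varepsilon_d)$ is an ideal. The algebra acts on $I_j/I_{j+1}$ through a $k_1$-algebra homomorphism $\chi_j$ to $k_1$.

Let $\psi_j$ and $\hat\psi_j$ be the coordinates of $e$ and $\hat e$ in this basis. Put $\sigma_j=(\chi_j\otimes1)e$, a unital ring endomorphism of $R$. Then
$$\hat\psi_j(\mathrm dx)=\mathrm d(\psi_jx),\qquad \hat\psi_j(x\omega)\in\sigma_j(x)\hat\psi_j(\omega)+\sum_{j'<j}R\,\hat\psi_{j'}(\omega).\tag{5}$$

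Do this for every block $\Phi_i$. The maps $\psi_j$ of a block span the same $k_1$-space as $\Phi_i$, and its maps $\sigma_j$ lie in that space. So all the maps $\psi$ and $\sigma$, from all blocks, commute.

**The polymatroid.** The maps $\mathfrak q\mapsto\sigma^{-1}(\mathfrak q)$ are commuting self-maps of the finite set $\operatorname{Spec}R$. Let $Q$ be a minimal nonempty subset invariant under all of them. By commutativity, the image of $Q$ under any one of these maps is again invariant. So each of them permutes $Q$.

For $\mathfrak q\in Q$ and finite $C\subseteq R$, let $\rho_{\mathfrak q}(C)$ be the dimension over $R/\mathfrak q$ of the span of $\mathrm dC$ in $M/\mathfrak qM$. This defines a finitary matroid on $R$, with closure $\mathrm{cl}_{\mathfrak q}$. Put
$$\rho=\sum_{\mathfrak q\in Q}\rho_{\mathfrak q}.$$
Give the map $\psi_j$ of block $i$ weight $j$, and take the $i$th unit vector as its degree. Condition (R) for $\mathbb N^m$ holds because the maps commute.

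**Condition (T).** Fix $\psi_j$ and $\mathfrak q\in Q$, and put $\mathfrak p=\sigma_j^{-1}(\mathfrak q)$. Let $\eta\notin\mathfrak p$ be the idempotent with $\eta\mathfrak p=0$.

If $x\in\mathrm{cl}_{\mathfrak p}(D)$, then $\eta\,\mathrm dx$ is an $R$-linear combination of elements of $\mathrm dD$. Apply $\hat\psi_j$ to this equation and use (5). Since $\sigma_j(\eta)\notin\mathfrak q$, we get
$$\psi_jx\in\mathrm{cl}_{\mathfrak q}\big(\psi_jD\cup L(\psi_j)(D\cup\{x\})\big).$$
Taking a $\mathrm{cl}_{\mathfrak p}$-basis of $C$ over $D$, as after (1), gives
$$\rho_{\mathfrak q}\big(\psi_jC\mid\psi_jD\cup L(\psi_j)(C\cup D)\big)\le\rho_{\mathfrak p}(C\mid D).$$
The map $\mathfrak q\mapsto\mathfrak p$ permutes $Q$. Summing over $\mathfrak q$ therefore proves (T) for $\rho$.

**Conclusion.** Corollary 2 applies to $h(n)=\rho(W_nA\mid W_nB)$, where the words are in the maps $\psi$. The sets $W_nA$ and $\Phi^{(n)}A$ have the same $k_1$-span in $R$, and likewise for $B$. So $h(n)=\rho(\Phi^{(n)}A\mid\Phi^{(n)}B)$.

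Finally, $M/\mathfrak qM=(R/\mathfrak q)\otimes_K\Omega$. So on subsets of $K$, each $\rho_{\mathfrak q}$ is transcendence degree over $K_0$. The transcendence degree in Theorem 3 is therefore $h(n)/|Q|$. ∎

## 6. Examples and sharpness

In all these examples, every letter has degree one.

**Noncommuting derivations.** Consider derivations $\delta_1,\dots,\delta_m$ of an exponential or o-minimal field, in the sense of [FK, §6]. Suppose their brackets lie in their span over a differential subfield $K_0$, and work with the matroid over $K_0$.

Give the $\delta_i$ weight one, and add the identity as a letter of weight zero. Condition (1) is the quasi-endomorphism property established in [FK], and the bracket relations give (R) for $\mathbb N^{m+1}$. So the rank of the derivatives of order at most $t$ of a finite set is eventually polynomial.

**Affine Weyl groups.** Let $\Gamma$ be an affine Weyl group with length function $\ell$. The monoid
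$$S=\{(g,t)\in\Gamma\times\mathbb N:\ell(g)\le t\}$$
is cancellative and generated in degree one.

Let $I(g)$ be the set of walls separating the fundamental alcove from its image under $g^{-1}$. It is standard that $I(g)\subseteq I(g')$ implies $\ell(g'g^{-1})=\ell(g')-\ell(g)$. There are finitely many parallel classes of walls. In each class, and on each side of the alcove, $I(g)$ is an initial segment.

Apply Dickson's lemma to the lengths of these segments together with $t-\ell(g)$. This shows that $S$ is Dickson. So for every action of $\Gamma$ by automorphisms of a finitary matroid and every finite $A$, the rank of $\{ga:\ell(g)\le t,\ a\in A\}$ is eventually quasi-polynomial.

**Quasi-polynomials are needed.** Let $S=\langle x,y\mid x^2y=yx^2,\ y^2x=xy^2\rangle$. Every element has the form $x^{2i}y^{2j}w$, with $w$ an alternating word.

Map $S$ to $D_\infty\times\mathbb Z^2$ by sending $x,y$ to the two generating reflections and counting each letter. This map separates these forms, so $S$ is cancellative. Condition (b) holds with the elements $x^2,y^2,xy,yx$ and $F=\{1,x,y\}$. For $S$ acting on itself with the trivial closure, and $A=\{1\}$,
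$$h(t)=|S_t|=\lfloor(t+2)^2/4\rfloor .$$

**Polynomial growth of $S$ is not enough.** Let $S$ be the monoid generated by the standard generators $x,y$ of the Heisenberg group. It is cancellative and has polynomial growth.

The elements $yx^i$ form an antichain. Otherwise $yx^qy^{-1}\in S$ for some $q\ge1$, and abelianizing forces $yx^qy^{-1}=x^q$, which is false. By Theorem 1, some action of $S$ by endomorphisms has an irrational series.

**Cancellativity cannot be dropped from (a)⇒(d).** Let $S=\langle x,y\mid xy=x^2,\ yx=y^2\rangle$. Then $S_t=\{x^t,y^t\}$ for $t\ge1$. Any two elements of different degrees are comparable, so $S$ is Dickson.

Make $S$ a direct sum of loopless matroids on the sets $S_t$. For each $t\ge1$, choose freely whether the two points are parallel or independent. Each letter acts as a constant map on each $S_t$, so it is an endomorphism. Thus $(h(t))_{t\ge1}$ can be any sequence of ones and twos.

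**The ordering in triangularity cannot be dropped.** One might ask only that $x\in\mathrm{cl}(D)$ imply $\Phi x\subseteq\mathrm{cl}(\Phi D)$. This is insufficient even for two commuting maps.

Let $\Phi$ be the two unit shifts on $X=\mathbb N^2$. Take the direct sum of uniform matroids on the lines $i+j=t$, with ranks $r_0=1$ and arbitrary $r_t\in\{1,2\}$ for $t\geq1$. The two shifts of any point span the next line, so the weaker condition holds. Yet the rank of $\Phi^{(t)}(0,0)$ is the arbitrary sequence $r_t$.

## References

- **[FK]** A. Fornasiero and E. Kaplan, *Hilbert polynomials for finitary matroids*, Pacific J. Math. 333 (2024), 273–308; arXiv:2208.01560.
- **[FKM]** A. Fornasiero, E. Kaplan and A. Matthews, *Geometric fields, ranks, and generic derivations*, arXiv:2605.22725.
- **[G]** R. I. Grigorchuk, *Cancellative semigroups of power growth*, Math. Notes 43 (1988), 175–183.
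- **[GJO]** T. Gateva-Ivanova, E. Jespers and J. Okniński, *Quadratic algebras of skew type and the underlying semigroups*, arXiv:math/0210217.
- **[J]** J. Johnson, *Differential dimension polynomials and a fundamental theorem on differential modules*, Amer. J. Math. 91 (1969).
- **[JO]** E. Jespers and J. Okniński, *Noetherian semigroup algebras*, Bull. London Math. Soc. 38 (2006).
- **[L]** M. Lorenz, *On Gelfand–Kirillov dimension and related topics*, J. Algebra 118 (1988).
- **[MS]** R. Moosa and T. Scanlon, *Model theory of fields with free operators in characteristic zero*, J. Math. Log. 14 (2014); arXiv:1212.5838.
- **[NR]** M. B. Nathanson and I. Z. Ruzsa, *Polynomial growth of sumsets in abelian semigroups*, J. Théor. Nombres Bordeaux 14 (2002).
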